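\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Interaction-Induced Skin Effects of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$th-order non-Hermitian skin effect (NHSE) confines $O(L)$ modes of a $d$-dimensional lattice of linear size $L$ to its corners. An interaction-induced version has been reported in two dimensions, on the basis of small-lattice numerics and second-order perturbation theory. We prove that strong interactions induce a $d$th-order NHSE in every dimension $d\ge2$ and for every number $N\ge2$ of bosons. A hinge of the lattice carries $L-O(1)$ bound states that are exponentially localized at one corner, and it contributes $N$ to the many-body winding number. The bounds hold for the full Hamiltonian and are independent of the lattice size. The effect also occurs with Hermitian hopping and onsite one-body loss, for any positive ratio of loss to interaction strength, and for $N\ge3$ it needs no pair hopping. Without interactions the corner localization is absent. For two bosons in two dimensions we give an explicit range of validity that includes the parameters of the earlier numerical study.
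\end{abstract}

\maketitle

\section{Introduction}

Open systems with gain, loss or directional couplings are often described by non-Hermitian Hamiltonians \cite{Ashida,Bergholtz}. Their eigenstates can depend strongly on the boundary conditions. In the non-Hermitian skin effect (NHSE), opening a boundary drives an extensive number of eigenstates onto it \cite{HN,Yao}, and this is tied to a winding of the periodic spectrum in the complex plane \cite{Okuma,Zhang}.

In a higher-order NHSE only a subextensive family of modes accumulates. For the $d$th-order effect in $d$ dimensions, $O(L)$ modes gather at corners \cite{Lee,KSS,Okugawa}. A standard mechanism combines a boundary band with a nonreciprocity that cancels in the bulk \cite{Lee}. For free particles, there are versions based on gain and loss \cite{LiLoss,Zhu} and exact solutions in any dimension \cite{YangB}.

Much less is known for interacting particles. Bound pairs (doublons) can acquire a first-order NHSE from density-dependent gauge fields \cite{Faugno} or two-body dissipation \cite{Brighi,LiCai}. Spatially modulated $\eta$-pairing eigenstates exist in any dimension \cite{Lieta}, but their wave functions do not depend on the interaction. The closest work to ours is that of Ling, Cai and Liu \cite{Ling}. They coupled pair-hopping chains, which have doublon edge states \cite{Stepanenko}, by staggered unidirectional hopping, and found an interaction-induced second-order NHSE. Their evidence consists of diagonalization on small lattices, a second-order effective Hamiltonian, and one three-boson example. They left open the extensions to higher order, to general particle number, and to systems with only gain and loss.

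There is also a question of principle. The spectrum of a unidirectional chain can change by an amount of order one under a perturbation exponentially small in its length. A truncated effective Hamiltonian therefore does not by itself show that the corner modes survive as $L\to\infty$ at fixed interaction strength.

Here we prove that they do, and we establish all three extensions in one theorem. We reduce the many-body problem exactly to a one-dimensional chain and control all the long-range terms of that chain uniformly in size. To our knowledge, this is the first proof of an interaction-induced higher-order NHSE, and the first example of order greater than two.

Section~\ref{sec:model} defines the models. Section~\ref{sec:main} states the main result, derives the effective chain, and treats the remaining modes, intermediate coupling and disorder. Section~\ref{sec:end} concludes. The supporting estimates are proved in the appendices.

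\section{Model}\label{sec:model}

We label sites by a transverse position $\mathbf x=(x_1,\dots,x_{d-1})$ and a height $y$, with $1\le x_j\le L_j$ and $1\le y\le L$. Each $L_j\ge3$ is odd, and boundaries are open unless stated otherwise. The column at $\mathbf x$ has the sign $\sigma_{\mathbf x}=(-1)^{\sum_j(x_j-1)}$. The Hamiltonian is $\mathcal H=\mathcal H_\perp+\mathcal H_\parallel$, where
\begin{align}
\mathcal H_\perp={}&-J\sum_{\mathbf x,y,j}\big(\hat a^\dagger_{\mathbf x+\mathbf e_j,y}\hat a_{\mathbf x,y}+\mathrm{H.c.}\big)-U\sum_{\mathbf x,y}\hat n_{\mathbf x,y}(\hat n_{\mathbf x,y}-1)\nonumber\\
&-\sum_j\frac{P_j}{2}\sum_{\mathbf x,y:\ x_j\ \mathrm{odd}}\big(\hat a^{\dagger2}_{\mathbf x,y}\hat a^2_{\mathbf x+\mathbf e_j,y}+\mathrm{H.c.}\big).
\end{align}
Here $\hat a_{\mathbf x,y}$ annihilates a boson, $J\ne0$ and the $P_j$ are real, and terms that leave the lattice are omitted.

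We consider two couplings between layers, both with $t>0$. \emph{Model I} has unidirectional hopping,
\begin{equation}
\mathcal H_\parallel=-it\sum_{\sigma_{\mathbf x}=1,\,y}\hat a^\dagger_{\mathbf x,y+1}\hat a_{\mathbf x,y}-it\sum_{\sigma_{\mathbf x}=-1,\,y}\hat a^\dagger_{\mathbf x,y}\hat a_{\mathbf x,y+1}.
\end{equation}
For $d=2$ this is exactly the model of Ref.~\cite{Ling}. \emph{Model II} has Hermitian hopping and lossy auxiliary sites $\hat b$ at the heights $\frac12,\frac32,\dots,L+\frac12$:
\begin{align}
\mathcal H_\parallel={}&-t\sum_{\mathbf x,y}\big(e^{i\sigma_{\mathbf x}\theta}\hat a^\dagger_{\mathbf x,y+1}\hat a_{\mathbf x,y}+\mathrm{H.c.}\big)\nonumber\\
&-\sqrt{\gamma U}\sum_{\mathbf x,y,\pm}\big(\hat b^\dagger_{\mathbf x,y\pm1/2}\hat a_{\mathbf x,y}+\mathrm{H.c.}\big)-i\lambda U\hat N_b .
\end{align}
The operator $\hat N_b$ counts the auxiliary bosons, and its term is the only non-Hermitian one. Combining flux with loss is a known source of nonreciprocity \cite{Yi}. Reference~\cite{Ling} proposed this geometry as a way to obtain model I when the loss exceeds every other scale. We allow any $\lambda>0$ and make no adiabatic elimination.

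Both Hamiltonians conserve the total boson number $N$. We assume one of two conditions.

\begin{itemize}
\item[(A)] \emph{With pair hopping.} For $N=2$, we require $\sum_j\eta_jP_j\ne0$ for every nonzero $\eta\in\{0,\pm1\}^{d-1}$. For $N=3$, all $P_j^2>3J^2$. For $N\ge4$, all $P_j\ne0$. The \emph{hinge} is the column $\mathbf x=(L_1,\dots,L_{d-1})$, and we set $\nu=1$.
\item[(B)] \emph{Without pair hopping.} Here $N\ge3$ and all $P_j=0$. The hinges are the $\nu=2^{d-1}$ columns with every $x_j\in\{1,L_j\}$.
\end{itemize}
Every hinge has $\sigma_{\mathbf x}=1$.

\section{Interaction-induced $d$th-order corner skin modes}\label{sec:main}

\subsection{Corner skin modes of $N$-boson bound states}

To measure localization, let $\hat X$ be the sum over all bosons of the transverse lattice distance to the nearest hinge. Let $\hat D$ be the sum over all bosons of $|L-y|$. Both vanish only if every boson sits at the top corner of a hinge.

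To measure topology, we close the $y$ direction into a ring and attach a phase $e^{\pm i\varphi}$ to each upward or downward hop across one cut. The many-body winding number \cite{KSR} is
\begin{equation}
\mathcal W(E)=\frac1{2\pi i}\int_0^{2\pi}d\varphi\,\partial_\varphi\log\det[\mathcal H(\varphi)-E].
\end{equation}

At lowest order, $N$ bosons on one hinge site move together up or down by one layer with amplitude $\tau_\pm U^{1-N}$. Appendix~\ref{app:tau} gives, for model I,
\begin{equation}\label{tauI}
\tau_+=-\frac{N(it)^N}{2^{N-1}(N-1)!},\qquad\tau_-=0 .
\end{equation}
For model II it shows that $|\tau_+|\ne|\tau_-|$ whenever $\lambda>0$ and $\sin\theta\neq0$, except at finitely many values of $\gamma$. Reflecting $y$ if necessary, we take $\rho=|\tau_-/\tau_+|^{1/2}<1$. For $r>\rho$ define the filled ellipse
\begin{equation}
\mathcal E_r=\{r\tau_+\omega+r^{-1}\tau_-\bar\omega:\ |\omega|\le1\}.
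\end{equation}
Its semiaxes $r|\tau_+|\pm|\tau_-|/r$ increase with $r$, so these ellipses are strictly nested. Throughout, modes are counted by algebraic multiplicity.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $N\ge2$ and couplings obeying (A) or (B). In model II, fix $\lambda>0$, $\sin\theta\ne0$, and $\gamma>0$ outside a finite set. Let $\rho<p<q<1$. There is a threshold $U_0$, and for each $U\ge U_0$ there are constants $K$ and $C_U$, all independent of $L,L_1,\dots,L_{d-1}$, such that the following holds in a region $\mathcal R=E_*+U^{1-N}\mathcal E_p$ with a suitable center $E_*$.
\begin{itemize}
\item[(i)] $\mathcal R$ contains at least $\nu(L-K)$ and at most $\nu L$ eigenvalues of $\mathcal H$.
\item[(ii)] Every right eigenvector $\psi$ with eigenvalue in $\mathcal R$ satisfies
\begin{equation}\label{loc}
\big\|e^{\hat X}q^{-\hat D/N}\psi\big\|\le C_U\|\psi\| .
\end{equation}
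\item[(iii)] On a ring of length $L>N$, $\mathcal W(E)=\nu N$ for all $E\in\mathcal R$.
\end{itemize}
In model I one can take $K=0$ for $N=2,3$, and $K=N$ for all $N$.
\end{theorem}

Equation~(\ref{loc}) says that all $N$ bosons are exponentially close to the top corners, in all $d$ directions. For example, two bosons in model I on a cubic lattice, with $P_1P_2\ne0$ and $|P_1|\ne|P_2|$, have $L$ third-order skin modes and $\mathcal W=2$. Three bosons in model II on the cubic lattice, without pair hopping, have $4L-O(1)$ such modes and $\mathcal W=12$.

\subsection{Exact effective Hamiltonian at strong interaction}\label{sec:eff}

We prove Theorem~\ref{thm:main} by two exact reductions. Constants $C$ and $O(\cdot)$ symbols in this proof are independent of the lattice sizes and of $U$.

Put $\epsilon=s^2=1/U$ and write
\begin{equation}\label{split}
\mathcal H/U=H_0+sV_1+s^2V_2,\qquad H_0=-\sum\hat n(\hat n-1)-i\lambda\hat N_b .
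\end{equation}
Here $V_1$ is the coupling to the auxiliary sites and $V_2$ contains all other hopping. In model I, $V_1=\hat N_b=0$. At fixed $N$, the norms of $V_1$ and $V_2$ are bounded independently of size.

The states with all $N$ bosons on one primary site span the eigenspace of $H_0$ with eigenvalue $-N(N-1)$. The rest of the spectrum is at distance at least $2N-2$. Lemma~\ref{lem:red} of Appendix~\ref{app:red} gives an exact effective Hamiltonian $-N(N-1)+A_1$ on these bound states. It is analytic and bounded in a size-independent disk of $s$. It is even in $s$, as the substitution $\hat b\to-\hat b$ shows. We write
\begin{equation}\label{A1}
A_1=c\,\epsilon+\epsilon^k(B_0+\epsilon B_1+\cdots),\qquad
k=\begin{cases}1,&N=2,\\2,&N\ge3.\end{cases}
\end{equation}
The scalar $c$ is $0$ in model I and $-2N\gamma/(2N-2-i\lambda)$ in model II. Up to an additive constant,
\begin{equation}\label{B0}
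B_0=B_\perp\otimes1+\delta\,1\otimes\big(|1\rangle\langle1|+|L\rangle\langle L|\big),
\end{equation}
where $B_\perp$ is Hermitian and acts on $\mathbf x$. In particular $B_0$ is normal. The end shift $\delta$ is present only in model II with $N\ge3$ and open $y$ boundaries.

We next show that the hinges form an isolated eigenspace of $B_\perp$. For $N=2$, $B_\perp=-\sum_jP_j\Sigma_j$, where $\Sigma_j$ exchanges $x_j=2m-1$ with $2m$ and annihilates $x_j=L_j$. Its eigenvalues are $\sum_j\eta_jP_j$. By (A), its kernel is the hinge.

For $N\ge3$, a second-order process moves one or two bosons across a bond and then reunites the $N$ bosons at either end of that bond. The first step has amplitude $-J\sqrt N$ or $-P_j\sqrt{N(N-1)/2}$, and costs $2(N-1)$ or $4(N-2)$, respectively. Set
\begin{equation}
c_J=\frac{N}{2(N-1)},\qquad c_P=\frac{N(N-1)}{8(N-2)} .
\end{equation}
Then $-B_\perp$ is a sum of commuting one-dimensional operators, one for each $j$. Each has the value $c_JJ^2$ on the unpaired site $x_j=L_j$. On the pair $(2m-1,2m)$ it has the block
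\begin{equation}\label{block}
c_JJ^2+\begin{pmatrix}c_PP_j^2+(1-\delta_{m1})c_JJ^2&\beta_j\\ \beta_j&c_PP_j^2+c_JJ^2\end{pmatrix},
\end{equation}
with $\beta_j=\frac32JP_j$ for $N=3$, $\beta_j=c_PP_j^2$ for $N=4$, and $\beta_j=0$ for $N\ge5$. The matrix in Eq.~(\ref{block}) is positive definite if $c_PP_j^2(c_PP_j^2+c_JJ^2)>\beta_j^2$, which is condition (A). The hinge is then the unique lowest eigenvector of $-B_\perp$. Under (B), $-B_\perp$ is $c_JJ^2$ times the transverse coordination number, which is smallest exactly on the $\nu$ hinges. Thus for $N\ge3$ the transverse confinement comes from interaction-induced Tamm-Shockley shifts, a mechanism known in Hermitian chains \cite{Pinto}.

In all cases the eigenvalues of $B_\perp$ belong to a fixed finite set, so the gap is independent of size. When $\delta$ is present, it is a nonconstant polynomial in $\gamma$ (Appendix~\ref{app:tau}). We exclude the finitely many $\gamma$ for which $\delta$ is zero or a difference of two members of that set. The hinge eigenspace of $B_0$ then consists of $L'=L-2$ sites per hinge, the two end sites being detuned. In all other cases $L'=L$.

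We now apply Lemma~\ref{lem:red} to $B_0+\epsilon B_1+\cdots$ at this eigenspace. Under (B), the reflections $x_j\to L_j+1-x_j$ are symmetries and split the result into $\nu$ independent chains. Each chain has an exact $L'\times L'$ Hamiltonian $A_2(\epsilon)$. With $M=N-k\ge1$ and $n_0=\lfloor N/2\rfloor$, Appendix~\ref{app:red} shows that
\begin{equation}\label{chain}
A_2=\alpha+\epsilon^M(T+\Gamma+R),\qquad T=\tau_+S+\tau_-S^\dagger .
\end{equation}
Here $S|y\rangle=|y+1\rangle$ with $S|L'\rangle=0$, and the scalar $\alpha=O(\epsilon)$ is common to all chains. The matrix $\Gamma$ is diagonal and supported on $n_0$ sites at each end, and
\begin{equation}\label{bounds}
\|\Gamma\|\le C\epsilon^{1-M},\qquad
|R_{yy'}|\le\begin{cases}C\epsilon,&|y-y'|\le1,\\ C(C\epsilon)^{M(|y-y'|-1)},&|y-y'|\ge2.\end{cases}
\end{equation}
Moreover, $\Gamma=0$ on a ring with $L>N$, and in model I with $N\le3$. An eigenvalue $z$ of $T+\Gamma+R$ corresponds to the energy $E=E_*+U^{1-N}z$, where $E_*$ collects the scalar terms. By Lemma~\ref{lem:red}, every eigenvalue of $\mathcal H$ in $\mathcal R$ arises in this way.

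The matrix $T$ is a Hatano-Nelson chain \cite{HN}. The difficulty is that $\Gamma$ can be much larger than $T$, while $R$ has unbounded range. Appendix~\ref{app:chain} shows that $\Gamma$ removes only boundedly many eigenvalues from $\mathcal E_p$, and that it cannot trap any of the remaining modes at the bottom. It then transfers these statements to $\mathcal H$ and computes $\mathcal W$, which completes the proof.

\subsection{Role of interactions and order of the effect}

\emph{The corner localization requires interactions.} Remove the Hubbard and pair-hopping terms, keeping all one-body terms. Let $\Lambda_j$ be the adjacency matrix of the open chain in direction $j$. It anticommutes with $\sigma$, so $\Lambda_j^2$ commutes with the one-body Hamiltonian of either model. Every $N$-boson eigenspace therefore has an orthonormal basis of joint eigenvectors of the second-quantized operators $\Lambda_j^2$.

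The one-body density matrix of such a state commutes with $\Lambda_j^2$. Each eigenspace of $\Lambda_j^2$ is spanned by at most two standing waves, so its projector has diagonal entries at most $4/(L_j+1)$. Hence, for every $j$ and $m$,
\begin{equation}
\langle\text{number of bosons with }x_j=m\rangle\le\frac{4N}{L_j+1}.
\end{equation}
No free eigenspace can thus satisfy Eq.~(\ref{loc}) uniformly in size. Free modes may still accumulate on a face. The transverse zero mode $\prod_j\sin(\pi x_j/2)$ does so in model I, but it is spread over the whole face.

\emph{The winding requires all transverse boundaries to be open.} Make one direction $x_j$ periodic, with even length. The reflection $x_j\to3-x_j$ preserves the pair bonds and reverses $\sigma$. Combined with $y\to L+1-y$, it maps $\mathcal H(\varphi)$ to $\mathcal H(-\varphi)$ up to a gauge transformation. The determinant is then even in $\varphi$, so $\mathcal W(E)=0$ wherever it is defined, for all couplings and all $N$. The same argument applies to a twist along $x_j$. The winding in Theorem~\ref{thm:main} therefore belongs to the hinges alone.

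For two bosons we can also separate the corner modes from every other doublon mode. The proof is in Appendix~\ref{app:bulk}.

\begin{theorem}\label{thm:bulk}
Consider model I with $N=2$, condition (A), and $U$ large. In each of the $L$ modes of Theorem~\ref{thm:main}, both bosons occupy the corner site with probability at least $1-q^2$. Every other normalized eigenvector with $|E+2U|<U$ obeys
\begin{equation}
\sum_{\mathbf x}\langle\hat n_{\mathbf x,y}\rangle\le C\big(U^{-2/5}+L^{-1}\big)\quad\text{for every }y,
\end{equation}
with $C$ independent of $U$ and of the lattice sizes.
\end{theorem}

For large $U$ and $L$, exactly $L$ of the $L\prod_jL_j$ doublon modes are thus concentrated at a corner, and the others have small weight on every layer.

\subsection{Doublons at intermediate coupling}

The threshold $U_0$ is not explicit. For the model of Ref.~\cite{Ling}, with $P=P_1$, a direct estimate gives numerical constants (Appendix~\ref{app:explicit}).

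\begin{theorem}\label{thm:explicit}
Consider model I with $d=N=2$ and
\begin{equation}\label{region}
|J|\le t/2,\qquad|P|\ge2t,\qquad U\ge4t .
\end{equation}
For every lattice size, the disk $|E+2U|<t/2$ contains exactly $L$ eigenvalues. All their eigenvectors satisfy $\|e^{\mu\hat X}(0.95)^{-\hat D/2}\psi\|\le C'\|\psi\|$, with $\mu>0$ and $C'$ independent of size. On a ring of even length $L\ge6$, $\mathcal W(-2U)=2$.
\end{theorem}

The values $t=2J$, $P=4J$, $U=8J$ used in Fig.~2 of Ref.~\cite{Ling} satisfy Eq.~(\ref{region}). The corner modes found there on a $15\times14$ lattice therefore persist at all sizes.

\subsection{Effects of disorder}

Consider model I under (A). Let $J$ and $P_j$ vary by at most $\eta$ from their clean values, with the same pattern in every layer. For $N\le3$, let $t$ also depend on $y$, within $\eta$ of its clean value. This is the type of disorder sampled in Ref.~\cite{Ling}. Theorem~\ref{thm:main} holds for every such configuration once $\eta$ is below a constant independent of $U$ and of size.

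Indeed, $B_\perp$ changes by $O(\eta)$ and still connects only sites joined by pair bonds. The hinge remains an isolated eigenvector, and Appendix~\ref{app:red} uses no transverse translation symmetry. For $N\le3$ the diagonal Taylor coefficients that define $\alpha$ and $\Gamma$ do not contain $t$. Varying $t$ thus only adds an $O(\eta)$ subdiagonal to $T$. This adds $O(\eta)$ to error terms in Appendix~\ref{app:chain} that need only be smaller than a fixed constant.

\section{Discussion and Conclusion}\label{sec:end}

We have proved that interactions produce a $d$th-order skin effect of $N$-boson bound states for all $d\ge2$ and $N\ge2$. The number of corner modes grows linearly with the hinge length, their localization is uniform in size, and each hinge carries winding number $N$. Nonreciprocal hopping can be replaced by onsite loss and flux. For three or more bosons, the Hubbard term is the only interaction needed.

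Our results concern fixed $N$. The threshold $U_0$ depends on $N$ and the energy scale of the effect is $U^{1-N}$, so finite density remains open. Theorem~\ref{thm:bulk} bounds the weight of the other doublon modes on each layer, but does not prove that they are fully extended at fixed $U$. The decay rate in Theorem~\ref{thm:explicit} is not optimized. It would also be interesting to know whether corner skin modes survive at weak interaction, where the bound states overlap the scattering continuum.

\appendix

\section{Exact reduction and order counting}\label{app:red}

We use Bloch's wave operator \cite{Bloch}, constructed by a standard contraction argument \cite{Stewart}.

\begin{lemma}\label{lem:red}
Let $H_0$ be normal, with an eigenvalue $e$ at distance at least $\Delta$ from the rest of its spectrum. Let $\Pi$ be the eigenprojector, $Q=1-\Pi$ and $G=Q(e-H_0)^{-1}Q$. If $\|V\|\le\Delta/8$, the equation
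\begin{equation}\label{ric}
Z=G(1-Z)V(\Pi+Z)
\end{equation}
has a unique solution $Z=QZ\Pi$ with $\|Z\|\le1$. Put $A=\Pi V(\Pi+Z)$. The eigenvalues of $H_0+V$ in $|E-e|<\Delta/2$ are exactly those of $e+A$, with multiplicity. The eigenvectors are $(\Pi+Z)\phi$, with $\phi$ an eigenvector of $A$. If $V$ is analytic in a parameter, so are $Z$ and $A$.
\end{lemma}

\begin{proof}
On the unit ball, the right side of Eq.~(\ref{ric}) has norm and Lipschitz constant at most $4\|V\|/\Delta\le\frac12$. Iteration from $Z=0$ converges uniformly, which gives existence, uniqueness and analyticity. Since $Z^2=0$, the operator $(1-Z)(H_0+V)(1+Z)$ is similar to $H_0+V$. Equation~(\ref{ric}) makes it block triangular, with diagonal blocks $e+A$ and $QH_0+Q(1-Z)VQ$. Both perturbations have norm at most $3\Delta/16$. The first block therefore has its spectrum inside the disk and the second has its spectrum outside.
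\end{proof}

For $E$ in the disk, the second block minus $E$ stays invertible as its perturbation is scaled to zero. If $V$ depends on a twist, this block contributes no winding.

We now derive Eqs.~(\ref{chain}) and (\ref{bounds}). By iteration of Eq.~(\ref{ric}), each Taylor coefficient of $A_1$ is a finite sum of products of $V_1$, $V_2$ and operators diagonal in the occupation basis. A factor $sV_1$ moves a boson vertically by $\frac12$, and $s^2V_2$ does so by at most $1$. At order $\epsilon^j$, the bosons thus travel a total vertical distance of at most $j$. This has three consequences.

\emph{(a) Range.} Moving the bound state by $m\ge1$ layers requires order $\epsilon^{Nm}$ in $A_1$. So $B_j$ can do it only if $j\ge Nm-k\ge Mm$. The projector and reduced resolvent of $B_0$ conserve $y$. Hence $(A_2)_{yy'}$ vanishes to order $\epsilon^{M|y-y'|}$.

\emph{(b) Leading hopping.} The coefficient of $\epsilon^M$ in $(A_2)_{y\pm1,y}$ comes from $B_M$ alone. It is the order-$\epsilon^N$ term of $A_1$ in which every step moves a boson toward the adjacent layer. This is the definition of $\tau_\pm$.

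\emph{(c) Diagonal.} Leaving a layer and returning costs at least $\epsilon^{2M}$ in $A_2$. Through order $\epsilon^M$, the entry $(A_2)_{yy}$ therefore involves only the $y$-conserving part of $A_1$ through order $\epsilon^N$. In those terms no boson strays farther than $N/2$ from height $y$. They are independent of $y$ except within $n_0$ layers of an end. On a ring with $L>N$ they are independent of $y$ and $\varphi$.

Let $\alpha$ be the common Taylor polynomial of degree $M$ in (c), and let $\epsilon^M\Gamma$ be the deviation of the diagonal Taylor polynomials from it. Since $A_2(0)=0$, we have $\alpha=O(\epsilon)$ and $\Gamma=O(\epsilon^{1-M})$. The matrix $A_2$ is analytic and bounded on a size-independent disk. Cauchy's estimates for its entries, with (a) and (b), give the bound on $R$. On a ring the same bound holds with the ring distance.

In model I, a $y$-conserving process that contains a vertical hop needs at least four steps. One boson must hop vertically, change column and hop back, and a further step is needed to reunite the bosons. For $N\le3$ the terms in (c) therefore contain no vertical hop, and $\Gamma=0$.

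Under (B), the counting in (a) also applies to transverse motion. Distinct hinges are at least two sites apart, so they are coupled only at order $\epsilon^{2M}$ or higher. They are equivalent under reflection, so $\alpha$ is the same in all $\nu$ chains.

\section{Hopping amplitudes of the bound state}\label{app:tau}

When $m$ of the $N$ bosons have moved to the next primary site, the excitation energy of $H_0$ is $2m(N-m)$. The next hop has the bosonic factor $\sqrt{(N-m)(m+1)}$, and these factors multiply to $N!$. A one-body amplitude $-w$ thus gives the bound-state amplitude $-c_0w^N$, with
\begin{equation}
c_0=\frac{N!}{\prod_{m=1}^{N-1}2m(N-m)}=\frac{N}{2^{N-1}(N-1)!}.
\end{equation}
Setting $w=it$ gives Eq.~(\ref{tauI}).

In model II each boson hops either directly or through the auxiliary site, so
\begin{equation}
\tau_\pm=-\sum_{m=0}^Nc_m\gamma^m\big(te^{\pm i\theta}\big)^{N-m},
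\end{equation}
where the $c_m$ depend only on $N$ and $\lambda$. Therefore
\begin{equation}\label{asym}
|\tau_+|^2-|\tau_-|^2=4c_0t^{2N-1}\gamma\sin\theta\ \mathrm{Im}\,c_1+O(\gamma^2).
\end{equation}

To find $c_1$, label the bosons and choose the one that uses the auxiliary site. We sum, over all orderings of the $N+1$ steps, the product of the inverse excitation energies. Each such energy $\Delta'$ is twice the number of separated pairs, with $-i\lambda$ added while the auxiliary site is occupied. Writing $1/\Delta'=\int_0^\infty e^{-\Delta'u}du$ turns the sum over orderings into an integral over hopping times. Let the chosen boson occupy the auxiliary site during $[0,u]$, and let the others hop at times $u_1,\dots,u_{N-1}$. Then
\begin{align}
c_1&=N\int_0^\infty e^{i\lambda u}f(u)\,du,\\
f(u)&=\int_{\mathbb R^{N-1}}\prod_idu_i\,\exp\Big\{-2\sum_{i<j}|u_i-u_j|-2\sum_i\big[\max(u,u_i)-\min(0,u_i)\big]\Big\}.\nonumber
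\end{align}
The function $f$ is positive, integrable and strictly decreasing. Pairing consecutive half-periods of $\sin\lambda u$ shows that $\mathrm{Im}\,c_1>0$ for every $\lambda>0$. The left side of Eq.~(\ref{asym}) is thus a nonzero polynomial in $\gamma$ and has finitely many zeros.

Finally, consider the end shift in Eq.~(\ref{B0}) for $N\ge3$. Every primary site has two auxiliary neighbors. At order $\epsilon^2$, the only processes that distinguish an end layer are those in which one boson visits a primary site of an adjacent layer and returns. One such neighbor is missing at each end, which gives
\begin{equation}
\delta=\frac{N}{2N-2}\prod_\pm\Big(te^{\pm i\theta}+\frac{\gamma}{2N-2-i\lambda}\Big).
\end{equation}
This is independent of $\sigma$ and is a nonconstant polynomial in $\gamma$.

\section{Skin modes of the effective chain}\label{app:chain}

\subsection{Number of modes}

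We use a Schur-basis argument of the kind in Ref.~\cite{Hansmann}. Choose $r\in(\rho,p)$ and let $2\eta_0=\mathrm{dist}(\mathcal E_r,\partial\mathcal E_p)>0$. Conjugation by $\mathrm{diag}(r^y)$ leaves $\Gamma$ unchanged, turns $T$ into $T_r=r\tau_+S+r^{-1}\tau_-S^\dagger$, and turns $R$ into a matrix $R_r$. By Eq.~(\ref{bounds}), $\|R_r\|=O(\epsilon)$. In an orthonormal basis $\{e_i\}$ that makes $T_r+\Gamma+R_r$ triangular, the eigenvalues are
\begin{equation}
z_i=\langle e_i|T_r|e_i\rangle+\langle e_i|\Gamma|e_i\rangle+O(\epsilon).
\end{equation}
The first term lies in $\mathcal E_r$. For small $\epsilon$, $z_i\notin\mathcal E_p$ therefore requires $|\langle e_i|\Gamma|e_i\rangle|\ge\eta_0$. Since $\sum_i|\langle e_i|\Gamma|e_i\rangle|\le2n_0\|\Gamma\|$, there are at most $2n_0\|\Gamma\|/\eta_0$ such eigenvalues. This proves (i), with $K=0$ in model I for $N\le3$.

For model I and general $N$, take $r=p/(4N+2)$. For small $\epsilon$, $\|T_r+R_r\|\le2r|\tau_+|$. As this perturbation of the diagonal matrix $\Gamma$ is switched on, the eigenvalues stay in disks of radius $2r|\tau_+|$ around the at most $N+1$ distinct entries of $\Gamma$. If $L>N$, the connected component containing $0$ holds at least $L-N$ eigenvalues. It lies within $|z|\le(2N+1)2r|\tau_+|=p|\tau_+|$. Hence $K=N$ suffices.

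\subsection{Localization along the hinge}

Let $(T+\Gamma+R-z)\phi=0$ with $z\in\mathcal E_p$. We show that
\begin{equation}\label{chainloc}
\sum_yq^{-2(L'-y)}|\phi_y|^2\le C_\epsilon\|\phi\|^2,
\end{equation}
with $C_\epsilon$ independent of size. We may assume $L'>2n_0+1$.

Choose a weight that is very steep across the bottom potential:
\begin{equation}
w_{L'}=1,\qquad\frac{w_{y+1}}{w_y}=\begin{cases}\epsilon^{1/2-M},&y\le n_0,\\ q,&y>n_0.\end{cases}
\end{equation}
Shift the rows by one and define the square matrix
\begin{equation}
F_{yy'}=\frac{w_y}{w_{y'}}\,(T+\Gamma+R-z)_{y+1,y'},\qquad1\le y,y'\le L'-n_0 .
\end{equation}
The shift places $\tau_+$ on the diagonal. The top entries of $\Gamma$ do not occur in $F$. In the rows $y\le n_0$, the terms containing $\Gamma$, $z$ or $\tau_-$ carry a factor $\epsilon^{M-1/2}$, so they are $O(\epsilon^{1/2})$.

The contribution of $R$ is also small. At $y-y'=m\ge1$ it is at most
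\begin{equation}
C(C\epsilon)^{Mm}\epsilon^{(1/2-M)m}=C\big(C^M\epsilon^{1/2}\big)^m .
\end{equation}
At $y'-y=m\ge0$ the ratio of weights is at most $q^{-m}$, and these diagonals sum to $O(\epsilon)$. In operator norm, therefore,
\begin{equation}
F=\tau_+1_{n_0}\oplus g(S^\dagger)+O(\epsilon^{1/2}),\qquad
g(\zeta)=\frac\zeta q\Big(\frac{q\tau_+}{\zeta}+\frac{\tau_-\zeta}{q}-z\Big).
\end{equation}

As $\zeta$ runs around the unit circle, $q\tau_+/\zeta+\tau_-\zeta/q$ runs clockwise around $\partial\mathcal E_q$, which encloses $z$. The polynomial $g$ thus has winding number zero and no zero in the unit disk. By the minimum modulus principle, $|g|\ge\mathrm{dist}(\mathcal E_p,\partial\mathcal E_q)$ there. The inverse of $g(S^\dagger)$ is a truncation of the triangular Toeplitz operator generated by $1/g$, so its norm is at most $\sup|1/g|$. For small $\epsilon$, $\|F^{-1}\|$ is bounded uniformly in $z$ and in size.

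Rows $2,\dots,L'-n_0+1$ of the eigenvalue equation read $F(w_y\phi_y)_y=\chi$, where $\chi$ collects the last $n_0$ columns. Since $w_y\le q^{y-L'}$, Eq.~(\ref{bounds}) bounds $\|\chi\|$ by a size-independent multiple of $\|\phi\|$. Also $w_y\ge(q\epsilon^M)^{n_0}q^{y-L'}$. Inverting $F$ and adding the last $n_0$ components gives Eq.~(\ref{chainloc}).

\subsection{Localization of the full eigenvector}

The eigenvector of $\mathcal H$ is $\psi=\Omega\phi$, where $\Omega=(\Pi_1+Z_1)(\Pi_2+Z_2)$ combines the two reductions. Since $\phi=\Pi_2\Pi_1\psi$, we have $\|\phi\|\le\|\psi\|$. Expand $\Omega=\sum_ms^m\Omega_m$. Cauchy's estimates give $\|\Omega_m\|\le C^{m+1}$.

Each hopping factor moves at most two bosons by at most one step. The reduced resolvent of $B_0$ moves a bound state only within a cluster joined by pair bonds, whose diameter is at most $d-1$. A factor $\epsilon^jB_j$ with $j\ge1$ contains at most $2(j+k)\le6j$ hops. Hence $\Omega_m$ changes $\hat X$ and $\hat D$ by at most $Cm$.

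Both operators take values in $\frac12\mathbb Z$. We can thus split $\Omega_m$ into $O(m^2+1)$ parts with definite changes of $\hat X$ and $\hat D$, each of norm at most $\|\Omega_m\|$. With $\Theta=e^{\hat X}q^{-\hat D/N}$, this gives $\|\Theta\Omega_m\Theta^{-1}\|\le C^{m+1}$ for a larger $C$. So $\Theta\Omega\Theta^{-1}$ is bounded uniformly in size for small $s$. On the hinge state at height $y$, $\Theta=q^{y-L}$. Equation~(\ref{chainloc}), applied in each of the $\nu$ orthogonal chains, now proves (ii).

\subsection{Winding number}

The blocks discarded in the two reductions have no winding (Appendix~\ref{app:red}). On the ring, $\Gamma=0$, $\|R\|=O(\epsilon)$, and $S$ becomes a unitary $S_\varphi$ with $S_\varphi^L=e^{iN\varphi}$. The matrix $T$ is then normal, with eigenvalues
\begin{equation}
\tau_+e^{i\kappa_m}+\tau_-e^{-i\kappa_m}\in\partial\mathcal E_1,\qquad\kappa_m=(2\pi m+N\varphi)/L .
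\end{equation}
For $z\in\mathcal E_p$, the inverse of $T-z$ is uniformly bounded, so $R$ can be scaled to zero without closing the point gap. As $\varphi$ increases by $2\pi$, the eigenvalues together cover $\partial\mathcal E_1$ counterclockwise $N$ times. Each chain contributes $N$, which proves (iii).

\section{The remaining doublon modes}\label{app:bulk}

We prove Theorem~\ref{thm:bulk}. In model I both $Z_1$ and $Z_2$ are $O(\epsilon)$, so $\psi=\phi+O(\epsilon)$ for normalized $\phi$. For a hinge mode, $\tau_+S\phi=(z-R)\phi$ with $|z|\le p|\tau_+|$. Thus $1-|\phi_L|^2=\|S\phi\|^2\le p^2+O(\epsilon)$, and the first claim follows from $p<q$.

Every other eigenvalue with $|E+2U|<U$ is obtained by applying Lemma~\ref{lem:red} at an eigenvalue $e\ne0$ of $B_\perp$, with projector $\Pi$. The reduced matrix is $\epsilon\Pi B_1\Pi+O(\epsilon^2)$, where
\begin{equation}
B_1=h_\perp\otimes1+\frac{t^2}2\big[1\otimes(S+S^\dagger)+\sigma\otimes(S-S^\dagger)\big]
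\end{equation}
and $h_\perp$ is the Hermitian contribution of order $J^2$. Since $\sigma$ anticommutes with $B_\perp$ and $e\ne0$, we have $\Pi\sigma\Pi=0$. So $\Pi B_1\Pi$ is the sum of a Hermitian transverse operator and a uniform Hermitian chain along $y$. The normalized reduced eigenvector obeys $\|(\Pi B_1\Pi-z)\phi\|\le C\epsilon$ for some $z$, which may be taken real.

The part of $\phi$ outside the spectral window $[z-\ell,z+\ell]$ has norm at most $C\epsilon/\ell$. Inside the window, each transverse eigenvector is paired with at most $C(L\sqrt\ell+1)$ standing waves in $y$. Each wave has squared amplitude at most $2/(L+1)$. By the Cauchy-Schwarz inequality and transverse orthogonality, the weight of $\phi$ on any layer is at most $C(\sqrt\ell+L^{-1}+\epsilon^2/\ell^2)$. The choice $\ell=\epsilon^{4/5}$ proves the second claim.

\section{Explicit bounds in two dimensions}\label{app:explicit}

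We prove Theorem~\ref{thm:explicit} in units where $t=2$. Then $|J|\le1$, $|P|\ge4$ and $U\ge8$. We take $|E+2U|\le1$, so that $|E|\ge15$.

For $\frac12\le r\le1$, conjugate $\mathcal H$ by $r^{-\hat D/2}$. The upward and downward hops acquire the moduli $u=2\sqrt r$ and $v=2/\sqrt r$, with
\begin{equation}
u^2\le4,\qquad v^2\le8,\qquad u^2+v^2\le10,\qquad2u+v\le6 .
\end{equation}
Write the result as $H_{\rm int}+V$, where $V$ is the one-body hopping. Splitting the columns by parity bounds the one-body norm by that of $\left(\begin{smallmatrix}u&2\\2&v\end{smallmatrix}\right)$, which is at most $3\sqrt2$. Hence $Y=V^2$ has norm at most $72$ on two bosons.

The operator $V$ changes the parity of the sum of all coordinates, and $H_{\rm int}$ vanishes on the odd sector. Eliminating that sector gives the exact equation
\begin{equation}\label{even}
\big[E(H_{\rm int}-E)+Y\big]\psi_{\rm even}=0 .
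\end{equation}
Split the even sector into (1) doublons in the last column, (2) other doublons, and (3) separated pairs. On these, $H_{\rm int}$ has the eigenvalues $-2U$, $-2U\pm P$ and $0$, respectively. Enumerating two-step paths gives
\begin{equation}
Y_{11}=2J^2-8rS,\qquad\|Y_{12}\|,\|Y_{21}\|\le2,\qquad\|Y_{22}\|\le8J^2+2v^2\le24 .
\end{equation}

Now let the doublon amplitudes have moduli $\xi$. Two hops create four kinds of separated pairs. Their amplitudes are at most $\sqrt2$ times the following:
\begin{itemize}
\item $u^2\xi_{x,y}$ (odd $x$) or $v^2\xi_{x,y+2}$ (even $x$), for the pair $(x,y),(x,y+2)$;
\item $\xi_{x-1,y}+2\xi_{x,y}+\xi_{x+1,y}$, for the pair $(x\pm1,y)$;
\item $2u\xi_a+v\xi_b+2v\xi_c+u\xi_d$, for the pair $b,d$;
\item $u\xi_a+v\xi_c$, for the pair $a,c$.
\end{itemize}
In the last two cases $a,b,c,d$ are consecutive corners of a plaquette, with $a\to b$ the upward hop and $c\to d$ the downward hop. Each site belongs to at most four plaquettes, and is of type $a$ or $c$ in at most two. Summing the squares with the Cauchy-Schwarz inequality gives
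\begin{align}
\|Y_{31}\|^2&\le2\big[u^4+1+(2u+v)^2+u^2\big]\le114,\\
\|Y_{32}\|^2&\le2\big[v^4+16+22(u^2+v^2)\big]\le600 .
\end{align}
Transposition is equivalent to reflection in $y$, so $Y_{13}$ and $Y_{23}$ obey the same bounds.

Block 3 of Eq.~(\ref{even}) has smallest singular value at least $225-72=153$. After it is eliminated, block 2 has smallest singular value at least $15\cdot3-24-600/153>17$. The couplings between blocks 1 and 2 then have norm at most $2+\sqrt{114\cdot600}/153<3.72$. Eliminating block 2 leaves
\begin{equation}\label{final}
\big[f_0(E)-8rS+\tilde R_r(E)\big]\phi=0,\qquad f_0(E)=2J^2-E(E+2U),
\end{equation}
with
\begin{equation}
\|\tilde R_r\|\le\frac{114}{153}+\frac{3.72^2}{17}<1.6 .
\end{equation}

\emph{Counting.} On the circle $|E+2U|=1$ we have $|f_0|\ge13>8+1.6$, so there is no eigenvalue on it. This remains true as $V$ is scaled to zero. The disk therefore contains as many eigenvalues as it does for $H_{\rm int}$, namely $L$.

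\emph{Localization.} The spectrum does not depend on $r$. Taking $r=\frac12$ in Eq.~(\ref{final}) gives $|f_0(E)|\le5.6$ for every eigenvalue in the disk. Taking $r=0.95$ then gives $7.6\|S\phi\|\le7.2\|\phi\|$. Since $\|S\phi\|^2=\|\phi\|^2-|\phi_L|^2$, we obtain $\|\phi\|^2\le10|\phi_L|^2$. The corner amplitude $\phi_L$ is unchanged by the conjugation, so $|\phi_L|\le\|\psi\|$.

The eliminations above also show that $H_{\rm int}+V-E$, compressed to the complement of sector 1, has an inverse bounded uniformly in size. As in the Combes-Thomas argument \cite{CT}, conjugation by $e^{\mu\hat X}$ changes this compression by $O(\mu)$. Its inverse stays bounded for small $\mu$, and so does its coupling to sector 1, where $\hat X=0$. Hence $\|e^{\mu\hat X}r^{-\hat D/2}\psi\|$ is at most a size-independent multiple of $\|\phi\|$.

\emph{Winding.} On an even ring with $L\ge6$, the parity splitting and the path enumeration hold at $r=1$ for every twist. Each eliminated block is a fixed invertible matrix plus a perturbation smaller than its least singular value, so it has no winding. At $E=-2U$ we have $|f_0|+\|\tilde R_1\|<3.6<8$. The remaining determinant winds like $\det S_\varphi\propto e^{2i\varphi}$, and $\mathcal W=2$.

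\end{document}
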